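# A short proof of the classification of non-Hecke dynamical R-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avan, Billaud and Rollet classified the invertible zero-weight solutions of the $\mathfrak{gl}_n$ dynamical Yang–Baxter equation without spectral parameter and without any Hecke condition. We give a short, self-contained proof of their theorem in both directions. It uses only the field operations and the shifts of the dynamical variables.

## 1. Introduction

Let $V=\mathbb C^n$ have basis $v_1,\dots,v_n$. We consider the equation

$$R_{12}(\lambda+h_3)\,R_{13}(\lambda)\,R_{23}(\lambda+h_1)=R_{23}(\lambda)\,R_{13}(\lambda+h_2)\,R_{12}(\lambda) \tag{YB}$$

for a zero-weight matrix

$$R=\sum_{i,j}\Delta_{ij}\,e_{ij}\otimes e_{ji}+\sum_{i\ne j}d_{ij}\,e_{ii}\otimes e_{jj}$$

whose entries are functions of $\lambda\in\mathbb C^n$. Here $\lambda+h_r$ means that $\lambda_k$ is increased by $1$ when the $r$-th tensor factor is $v_k$.

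### Previous results

Isaev [I] constructed solutions of Hecke type, and Etingof and Varchenko [EV, Theorems 1.2 and 1.3] classified them. Karaali [K] proved a partial super analogue. Martin and Rowell [MR] classified the solutions independent of $\lambda$, with no Hecke condition.

The general classification is due to Avan, Billaud and Rollet [ABR, Theorems 5.1 and 5.2]. Theirs is the only proof of it that I know. It occupies most of a 45-page paper and uses sixteen families of scalar equations and some thirty intermediate statements. It first brings the zero pattern of $(\Delta_{ij})$ to a normal form by a recursive reordering, and then solves the equations case by case. The check that the resulting matrices are solutions is largely left to the reader.

### What is new

The classification itself is that of [ABR]. The contribution here is a simpler proof, based on four observations.

1. With the convention $d_{ii}=0$, six equations cover all triples of indices, repeated or not. The other ten families need no separate treatment.
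2. Four polynomial identities turn these equations into one quadratic relation among the $\Delta_{ij}$ and two rules for the characteristic polynomials of the $2\times2$ blocks, together with periodicity and gauge conditions.
3. If these polynomials are treated first, the zero pattern follows in a few lines. No incidence matrices, induction, or case distinctions on the sizes of classes are needed.
4. The reductions are equivalences, so they also prove the converse.

Several ingredients come from earlier work. The six equations for distinct indices, closed multiplicative 2-forms, and the linearizing substitution in Step 5 go back to the Hecke case [EV]. The three partitions of the index set, the invariants $S_{ij}$ and $\Sigma_{ij}$, the determinant argument in Lemma 2, and the subtraction $U-W$ in Lemma 3 appear in [ABR]. Everything we use is proved below.

Section 6 gives three by-products: a correction to one clause of [ABR, Theorem 5.2], the answer to a question on 2-forms left open there, and the list of solutions in [MR].

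## 2. The theorem

The entries of $R$ lie in a field $F$ of functions stable under integer shifts of $\lambda$, for example the meromorphic functions. This is the no-zero-divisors assumption of [ABR], after passing to fractions. Write $f^{(k)}$ for $f$ with $\lambda_k$ replaced by $\lambda_k+1$, and put $\delta_kf=f^{(k)}/f$. As in [ABR], a **constant** is an element fixed by all the shifts. The proof works for any field with $n$ commuting automorphisms $f\mapsto f^{(k)}$.

A **datum** consists of the following.

**(a)** A partition of $\{1,\dots,n\}$ into *blocks*, of each block into totally ordered *levels*, and of each level into *cells*. Write $i\sim j$ if $i,j$ lie in the same cell. Write $i\prec j$ if they lie in the same block and the level of $i$ strictly precedes that of $j$.

**(b)** For each block, nonzero constants $\rho,\kappa$, with $\rho\neq\kappa$ if the block has more than one level. Put $S=\rho-\kappa$ and $q=\kappa/\rho$.

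**(c)** Signs $\epsilon_i=\pm1$ depending only on the cell of $i$. Put $a_i=\rho$ if $\epsilon_i=1$, and $a_i=-\kappa$ if $\epsilon_i=-1$.

**(d)** For each level, a base index $o$ and elements $u_i\in F$, for $i$ in the level, depending only on the cell of $i$. They satisfy, for all $k$,

$$\begin{aligned}
&u_o=1,\quad u_i\ne0,\quad u_i^{(k)}=q^{\nu_{ik}}u_i &&\text{if } S\ne0,\\
&u_o=0,\quad u_i^{(k)}=u_i+\nu_{ik} &&\text{if } S=0,
\end{aligned}$$

where $\nu_{ik}=\epsilon_i\mathbf 1_{k\sim i}-\epsilon_o\mathbf 1_{k\sim o}$.

**(e)** A nonzero constant $c_{KL}$ for each ordered pair of distinct blocks.

**(f)** A *closed 2-form*: elements $g_{ij}\in F$, for $i\not\sim j$, such that $g_{ij}g_{ji}=1$ and

$$\delta_kg_{ij}\;\delta_ig_{jk}\;\delta_jg_{ki}=1\quad\text{for } i,j,k \text{ in three different cells.}$$

**Theorem.** *The invertible zero-weight solutions of* (YB) *are exactly the matrices obtained from a datum by the following table.*

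| Position of $i,j$ | $\Delta_{ij}$ | $d_{ij}$ |
|---|---|---|
| $i\sim j$ | $a_i$ | $0$ |
| same level, $i\not\sim j$, $S\neq0$ | $S/(1-u_i/u_j)$ | $g_{ij}(\rho-\Delta_{ij})$ |
| same level, $i\not\sim j$, $S=0$ | $\rho/(u_i-u_j)$ | $g_{ij}(\rho-\Delta_{ij})$ |
| $i\prec j$ | $S$ | $g_{ij}(\rho-\Delta_{ij})$ |
| $j\prec i$ | $0$ | $g_{ij}(\rho-\Delta_{ij})$ |
| $i\in K$, $j\in L$, blocks $K\neq L$ | $0$ | $g_{ij}c_{KL}$ |

### Explicit form

Put $\Lambda_i=\sum_{k\sim i}\lambda_k$. Condition (d) says exactly that

$$u_i=f_i\,q^{\epsilon_i\Lambda_i-\epsilon_o\Lambda_o}\qquad\text{or}\qquad u_i=f_i+\epsilon_i\Lambda_i-\epsilon_o\Lambda_o,$$

with $f_i$ periodic and depending only on the cell of $i$. In the first case $f_i\neq0$ and $f_o=1$, and in the second $f_o=0$. So inside a level,

$$\Delta_{ij}=\frac{S}{1-q^{\epsilon_i\Lambda_i-\epsilon_j\Lambda_j}f_i/f_j}
\qquad\text{or}\qquad
\Delta_{ij}=\frac{\rho}{\epsilon_i\Lambda_i-\epsilon_j\Lambda_j+f_i-f_j}.$$

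As in [ABR], powers of $q$ are taken with a fixed branch of the logarithm, pointwise if $q$ is a periodic function. Condition (d) expresses these formulas without choosing a branch.

Our blocks, levels and cells are the sets $\mathbb K$, $\mathbb J$ and $\mathbb I$ of [ABR]. Their parameters for a block are

$$S=\rho-\kappa,\quad \Sigma=\rho\kappa,\quad D=\rho+\kappa,\quad B=\rho,\quad e^{A}=q.$$

They normalize $d_{ij}/g_{ij}$ to $\sqrt{\rho\kappa}$ between levels and to $\sqrt{c_{KL}c_{LK}}$ between blocks. This only multiplies $g$ by a constant 2-form, which is closed. Numbering the indices so that blocks, levels and cells are intervals gives their block-triangular form. Thus the Theorem is their Theorem 5.1, including the structure and formulas of their Theorems 3.1 and 4.1–4.4. Their Theorem 5.2 is deduced in Section 6.

## 3. Reduction of the equation

Set $d_{ii}=0$. For all $i,j$ define $m_{ij}=d_{ij}d_{ji}$ and

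$$p_{ij}(t)=(t-\Delta_{ij})(t-\Delta_{ji})-m_{ij}=t^2-S_{ij}t-\Sigma_{ij}.$$

Thus $S_{ij}=\Delta_{ij}+\Delta_{ji}$, $\Sigma_{ij}=m_{ij}-\Delta_{ij}\Delta_{ji}$, and $p_{ij}=p_{ji}$. The matrix $R$ preserves the span of $v_i\otimes v_j$ and $v_j\otimes v_i$. It is invertible if and only if $\Sigma_{ij}\ne0$ for all $i,j$, including $i=j$.

For a triple $(i,j,k)$, **with repetitions allowed**, abbreviate

$$x=\Delta_{ij}^{(k)},\quad x'=\Delta_{ji}^{(k)},\quad y=\Delta_{jk},\quad y'=\Delta_{kj},\quad z=\Delta_{ik},\quad z'=\Delta_{ik}^{(j)},$$

and put

$$\begin{aligned}
U&=xy+x'z-yz,\\
W&=xy+y'z'-xz',\\
H&=z\,m_{ij}^{(k)}-z'm_{jk}+xy(x-y).
\end{aligned}$$

**Lemma 1.** *Equation* (YB) *holds if and only if, for all triples,*

$$H=0,\qquad d_{ij}^{(k)}\,U=0,\qquad d_{jk}\,W=0, \tag{1}$$

$$d_{jk}d_{ik}^{(j)}\big(\Delta_{ij}^{(k)}-\Delta_{ij}\big)=0,\qquad d_{ij}^{(k)}d_{ik}\big(\Delta_{jk}^{(i)}-\Delta_{jk}\big)=0, \tag{2}$$

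$$d_{ij}^{(k)}d_{ik}d_{jk}^{(i)}=d_{ij}d_{ik}^{(j)}d_{jk}. \tag{3}$$

*Proof.* Let $P$ be the flip of $V\otimes V$. Put $X=(RP)_{12}(\lambda+h_3)$ and $Y=(RP)_{23}(\lambda)$. Substituting $R=(RP)P$ and moving the remaining flips to the right turns (YB) into $XYX=YXY$. On the basis of row vectors,

$$\langle ijk|X=\Delta_{ij}^{(k)}\langle ijk|+d_{ij}^{(k)}\langle jik|,\qquad
\langle ijk|Y=\Delta_{jk}\langle ijk|+d_{jk}\langle ikj|.$$

Expanding gives the following coefficients.

| Word | in $\langle ijk\rvert XYX$ | in $\langle ijk\rvert YXY$ |
|---|---|---|
| $ijk$ | $x^2y+z\,m_{ij}^{(k)}$ | $xy^2+z'm_{jk}$ |
| $jik$ | $d_{ij}^{(k)}(xy+x'z)$ | $d_{ij}^{(k)}yz$ |
| $ikj$ | $d_{jk}xz'$ | $d_{jk}(xy+y'z')$ |
| $kij$ | $d_{jk}d_{ik}^{(j)}\Delta_{ij}^{(k)}$ | $d_{jk}d_{ik}^{(j)}\Delta_{ij}$ |
| $jki$ | $d_{ij}^{(k)}d_{ik}\Delta_{jk}^{(i)}$ | $d_{ij}^{(k)}d_{ik}\Delta_{jk}$ |
| $kji$ | $d_{ij}^{(k)}d_{ik}d_{jk}^{(i)}$ | $d_{ij}d_{ik}^{(j)}d_{jk}$ |

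Each row contains a factor $d$ for every pair of letters whose order it reverses. A row that reverses two equal letters therefore vanishes on both sides. The remaining rows keep equal letters in order, so their words are distinct. Hence we may compare coefficients row by row for every triple. ∎

Say that $R$ **has cells** if the following two conditions hold.

- The relation $i\sim j\iff d_{ij}=0$ is an equivalence relation. Its classes are the cells.
- For $i\sim j$ we have $\Delta_{ij}=a_i$, a nonzero constant depending only on the cell.

**Lemma 2.** *Every invertible solution has cells.*

*Proof.* If $m_{ij}=m_{jk}=0$, then $xy\ne0$ by invertibility, so $H=0$ gives $\Delta_{ij}^{(k)}=\Delta_{jk}$.

Suppose $m_{ij}=0$ and put $a=\Delta_{ii}\neq0$. Applying this observation to $(i,i,i)$, $(j,i,i)$, $(i,j,i)$ and $(i,i,j)$ gives

$$a^{(i)}=a,\qquad \Delta_{ji}^{(i)}=a,\qquad \Delta_{ij}^{(i)}=\Delta_{ji},\qquad a^{(j)}=\Delta_{ij}.$$

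Hence $\Delta_{ji}=\Delta_{ij}=a=a^{(j)}$. By symmetry, $\Delta_{jj}=a$ as well.

Next we claim that $m_{ik}=m_{jk}=0$ implies $d_{ij}=0$. By the preceding paragraph, $y=z=\Delta_{kk}\neq0$. If $d_{ij}\ne0$, then $U=0$ gives $x+x'=y$, and $H=0$ gives $m_{ij}^{(k)}=x(y-x)=xx'$. Thus $\Sigma_{ij}^{(k)}=0$, contradicting invertibility.

Taking $k=j$ in the claim shows that $d_{ij}=0\iff m_{ij}=0$. So $\sim$ is symmetric, and the claim shows that it is transitive.

We have seen that $\Delta_{ii}^{(k)}=\Delta_{ii}$ for $k\sim i$. For $k\not\sim i$, this is the first equation of (2) for $(i,i,k)$. So $\Delta_{ii}$ is a constant. ∎

Call $i$ and $j$ **linked** if $\Delta_{ij}\neq0$ or $\Delta_{ji}\ne0$. Below, the condition $i\not\sim j\not\sim k$ allows $i\sim k$, and in particular $i=k$.

**Lemma 3.** *A matrix $R$ that has cells satisfies* (YB) *if and only if the following hold.*

- **(P)** *If $k\not\sim i$ and $k\not\sim j$, then $\Delta_{ij}^{(k)}=\Delta_{ij}$.*
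- **(G)** *If $i,j,k$ lie in three different cells, then $\delta_kd_{ij}\;\delta_id_{jk}=\delta_jd_{ik}$.*
- **(A)** *If $i\not\sim j\not\sim k$, then $\Delta_{ij}^{(k)}\Delta_{jk}=\Delta_{ik}\big(\Delta_{ij}^{(k)}-\Delta_{kj}\big)$.*
- **(B)** *If $i\not\sim j\not\sim k$ and $\Delta_{ik}\ne0$, then $p_{ij}^{(k)}=p_{jk}$.*
- **(C)** *If $i\sim j\not\sim k$ and $i,k$ are linked, then $p_{jk}(a_j)=0$.*

*Proof.* Equations (2) are equivalent to (P), and (3) is equivalent to (G). Assume (P), and consider (1).

The equation $U=0$ is required when $i\not\sim j$. At least one of $i,j$ is then inequivalent to $k$, and $U$ is symmetric in $i,j$. So it suffices to impose $U=0$ when $i\not\sim j\not\sim k$. The same holds for $W$, which is symmetric in $j,k$.

For $i\not\sim j\not\sim k$ we have $z'=z$ by (P), and therefore

$$U-W=z\big(S_{ij}^{(k)}-S_{jk}\big),\qquad H-xU+yW=z\big(\Sigma_{ij}^{(k)}-\Sigma_{jk}\big).$$

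For these triples $W=0$ is (A), so $U=W=H=0$ is equivalent to (A) and (B).

It remains to impose $H=0$ on the other triples. Put $a=a_j$.

- If $i\sim j\sim k$, then $H=0$ automatically.
- If $i\sim j\not\sim k$, then $x=a$ and $m_{ij}=0$, so $H-(a-y)W=z'\,p_{jk}(a)$.
- If $i\not\sim j\sim k$, then $y=a$ and $m_{jk}=0$, so $H+(a-x)U=-z\,\big(p_{ij}(a)\big)^{(k)}$.

We already have $W=0$ in the second case and $U=0$ in the third. After exchanging the names $i,k$ in the third case, the two conditions $H=0$ together are exactly (C). ∎

## 4. Every solution comes from a datum

Let $R$ be an invertible solution. It has cells and satisfies the conditions of Lemma 3.

### Step 1. The polynomials $p_{ij}$

*For $i\not\sim j$, the polynomial $p_{ij}$ has constant coefficients. Moreover,*

$$p_{ij}=p_{kj}\quad\text{if } i\not\sim j\not\sim k \text{ and } i,k \text{ are linked.} \tag{4}$$

Taking $i=k$ in (B) gives $p_{jk}^{(k)}=p_{jk}$. So under the hypotheses of (B) we have $p_{ij}^{(k)}=p_{jk}=p_{jk}^{(k)}$, and hence $p_{ij}=p_{jk}=p_{ij}^{(k)}$. This proves (4). It also shows that $p_{ij}^{(k)}=p_{ij}$ for $k\sim i$, and by symmetry for $k\sim j$.

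For any other $k$, multiply (G) by the same equation with $i,j$ exchanged. The result is $\delta_km_{ij}=1$. Together with (P), this gives $p_{ij}^{(k)}=p_{ij}$.

### Step 2. $\Delta_{ij}$ depends only on the cells of $i$ and $j$

For $k\sim i\not\sim j$, condition (A) reads

$$\Delta_{ij}^{(k)}(a_k-\Delta_{jk})=a_k\Delta_{kj}.$$

The factor $a_k-\Delta_{jk}$ is nonzero. Otherwise $j,k$ would be linked, and (C) for $(k,k,j)$ would give $0=p_{kj}(a_k)=-m_{jk}$, contradicting $j\not\sim k$.

So $\Delta_{ij}$ is the same for all $i$ in the cell of $k$. By (4), so is $\Delta_{ji}=S_{ij}-\Delta_{ij}$.

Given this fact and (P), condition (A) is equivalent to the two equations

$$\Delta_{ij}^{(k)}(a_i-\Delta_{ji})=a_i\Delta_{ij}\qquad(k\sim i\not\sim j), \tag{5}$$

$$\Delta_{ij}\Delta_{jk}=\Delta_{ik}(\Delta_{ij}-\Delta_{kj})\qquad(i,j,k\text{ in three different cells}). \tag{6}$$

### Step 3. Blocks and levels

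*The relation $\Delta_{ij}\neq0$ is transitive, and so is the relation of being linked.*

By Step 2, it suffices to consider $i,j,k$ in three different cells. The first assertion is immediate from (6).

For the second, suppose that $k$ is linked to both $i$ and $j$, but $i,j$ are not linked. By (4), $S_{kj}=S_{ij}=0$. So $\Delta_{kj}=-\Delta_{jk}$, and both are nonzero. Then $\Delta_{ik}\Delta_{kj}\ne0$ or $\Delta_{jk}\Delta_{ki}\neq0$. The first assertion now links $i$ and $j$, a contradiction.

Define the blocks to be the classes of linked indices. On each block, $\Delta_{ij}\ne0$ is a total preorder. Define the levels to be its equivalence classes, ordered so that $i\prec j$ means $\Delta_{ij}\neq0=\Delta_{ji}$. Each level is a union of cells. This gives (a).

### Step 4. The parameters of a block

For a block with one cell, take $\rho=\kappa=a_i$ and $\epsilon_i=1$.

In any other block, (4) lets us change one index of $p_{ij}$ at a time. So all the $p_{ij}$ with $i\not\sim j$ in the block equal one polynomial $p$. By (C) for $(i,i,j)$, every $a_i$ is a root of $p$. Hence

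$$p(t)=(t-\rho)(t+\kappa),\qquad a_i\in\{\rho,-\kappa\},$$

where $\rho,\kappa$ are constants, nonzero by invertibility. In particular, $\Delta_{ij}+\Delta_{ji}=S=\rho-\kappa$ for $i\not\sim j$ in the block.

If $i\prec j$, then $\Delta_{ji}=0$, so $S=\Delta_{ij}\ne0$. This gives (b), (c), and the entries $\Delta_{ij}$ between levels.

### Step 5. The entries inside a level

In a block with $S\neq0$, multiplying (6) by $S$ and using $\Delta_{ij}+\Delta_{ji}=S$ gives the equivalent symmetric equation

$$\Delta_{ij}\Delta_{jk}\Delta_{ki}+\Delta_{ji}\Delta_{kj}\Delta_{ik}=0. \tag{6'}$$

Inside a level all $\Delta_{ij}$ are nonzero. Since $1-S/a_i=q^{\epsilon_i}$, equation (5) there is equivalent to

$$\frac1{\Delta_{ij}^{(k)}}=\frac{q^{\epsilon_i}}{\Delta_{ij}}+\frac1{a_i}\qquad(k\sim i).$$

If $S\ne0$, put $w_{ij}=1-S/\Delta_{ij}=-\Delta_{ji}/\Delta_{ij}$ for $i\not\sim j$ in the level. Then $w_{ij}w_{ji}=1$, and (5) and (6) are respectively equivalent to

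$$w_{ij}^{(k)}=q^{\epsilon_i}w_{ij}\quad(k\sim i),\qquad\qquad w_{ij}w_{jk}w_{ki}=1. \tag{7}$$

If $S=0$, put $w_{ij}=\rho/\Delta_{ij}$. Then $w_{ij}+w_{ji}=0$, and (5) and (6) are respectively equivalent to

$$w_{ij}^{(k)}=w_{ij}+\epsilon_i\quad(k\sim i),\qquad\qquad w_{ij}+w_{jk}+w_{ki}=0. \tag{8}$$

For $i\sim j$, set $w_{ij}=1$ in the first case and $w_{ij}=0$ in the second. The three-term relations then hold for all triples in the level.

Choose a base index $o$ and put $u_i=w_{io}$. Then $w_{ij}=u_i/u_j$ or $w_{ij}=u_i-u_j$, which gives the formulas for $\Delta_{ij}$ in the table. The shift rule in (d) is trivial for $i\sim o$. For $i\not\sim o$, it follows from the rule for $w_{io}$ when $k\sim i$, from the rule for $w_{oi}$ when $k\sim o$, and from (P) otherwise.

### Step 6. The entries $d_{ij}$

For $i\not\sim j$ in one block, put $d^0_{ij}=\rho-\Delta_{ij}$. The equation $p_{ij}(\rho)=0$ says that $m_{ij}=d^0_{ij}d^0_{ji}$.

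For $i,j$ in distinct blocks $K,L$, Step 1 shows that $m_{ij}=\Sigma_{ij}$ is a nonzero constant depending only on $\{K,L\}$. Write it as a product of constants $c_{KL}c_{LK}$, and put $d^0_{ij}=c_{KL}$. This gives (e).

In both cases $g_{ij}=d_{ij}/d^0_{ij}$ satisfies $g_{ij}g_{ji}=1$. By (P), $\delta_kd^0_{ij}=1$ for $i,j,k$ in three different cells. So (G) is equivalent to the closedness of $g$. This gives (f), and $R$ is given by the table.

## 5. Every datum gives a solution

Define $R$ from a datum by the table.

For $i\not\sim j$ in one level, put $w_{ij}=u_i/u_j$ if $S\ne0$, and $w_{ij}=u_i-u_j$ if $S=0$. By (d), these elements satisfy (7) or (8), and $w_{ij}$ is fixed by the shifts outside the cells of $i$ and $j$. In particular $w_{ij}$ is not a constant. So $\Delta_{ij}$ is well defined and is not a constant, and $\rho-\Delta_{ij}\ne0$. Between levels of one block, $\rho-\Delta_{ij}$ is $\rho$ or $\kappa$, again nonzero.

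Thus $R$ has cells and satisfies (P). It satisfies (G) because $g$ is closed, as in Step 6.

For $i\not\sim j$ in one block, the table gives $S_{ij}=S$ and $p_{ij}(\rho)=0$, so $p_{ij}=(t-\rho)(t+\kappa)$. Between blocks, $p_{ij}=t^2-c_{KL}c_{LK}$. Inside a cell, $p_{ij}=(t-a_i)^2$. Hence $R$ is invertible and satisfies (B) and (C).

It remains to check (A), that is, (5) and (6). Inside a level they are equivalent to (7) or (8), which hold. There are three other cases.

- If $i,j$ are not in one level, then (5) holds because $\Delta_{ij}$ is a constant and $\Delta_{ij}\Delta_{ji}=0$.
- If $i,j,k$ are not all in one block, then every monomial in (6) vanishes.
- If $i,j,k$ are in one block but not all in one level, then $S\ne0$ and both products in (6') vanish.

By Lemma 3, $R$ satisfies (YB). This proves the Theorem. ∎

## 6. Consequences

For a block $K$, let $V_K$ be the span of the $v_i$ with $i\in K$.

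**Corollary (decoupling; [ABR, Theorem 5.2]).** *After its entries $d_{ij}$ are divided by a suitable closed 2-form, every invertible zero-weight solution becomes a solution with the following properties.*

1. *It acts on $V_K\otimes V_L$ as the constant scalar $c_{KL}$ whenever $K\ne L$.*
2. *Its restriction $R_K$ to $V_K\otimes V_K$ is a solution, and is fixed by the shifts outside $K$.*
3. *If $K$ is a single cell, then $PR_K$ is a constant scalar. Otherwise $PR_K$ has minimal polynomial $(t-\rho)(t+\kappa)$, which is the weak Hecke condition.*

*Proof.* Replace $g$ by $1$ in the datum. Parts 1 and 2 follow from the Theorem. On the span of $v_i\otimes v_j$ and $v_j\otimes v_i$, the operator $PR_K$ is the scalar $a_i\in\{\rho,-\kappa\}$ if $i\sim j$. Otherwise it is a non-scalar $2\times2$ matrix with characteristic polynomial $p_{ij}=(t-\rho)(t+\kappa)$. ∎

**Coinciding roots.** Theorem 5.2 of [ABR] also asserts that $\rho\neq-\kappa$. That clause must be dropped. Take $n=2$, one block with $1\prec2$, and $\rho=1$, $\kappa=-1$, $g=1$. Then

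$$\Delta_{11}=\Delta_{22}=1,\quad \Delta_{12}=2,\quad \Delta_{21}=0,\quad d_{12}=-1,\quad d_{21}=1.$$

This solution is neither decoupled nor a single cell. The minimal polynomial of $PR$ is $(t-1)^2$, and no 2-form changes it. The example is included in the general formula of [ABR, Theorem 5.1], so the classification is unaffected.

**Closed forms need not be exact.** A 2-form is *exact* if $g_{ij}=\delta_j\alpha_i/\delta_i\alpha_j$ for some nonzero functions $\alpha_i$. The remark after [ABR, Proposition 4.4] leaves open whether every closed form is exact when cells may have several elements. The answer is no.

Take the two cells $\{1,2\}$ and $\{3,4\}$. Every 2-form is then closed. An exact form satisfies

$$(\delta_2\delta_4g_{13})(\delta_1\delta_3g_{24})=(\delta_2\delta_3g_{14})(\delta_1\delta_4g_{23}),$$

because both sides equal

$$\frac{(\delta_2\delta_3\delta_4\alpha_1)(\delta_1\delta_3\delta_4\alpha_2)}{(\delta_1\delta_2\delta_4\alpha_3)(\delta_1\delta_2\delta_3\alpha_4)}.$$

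For $g_{13}=e^{\lambda_2\lambda_4}$ and $g_{14}=g_{23}=g_{24}=1$, the left side is $e$ and the right side is $1$.

**The non-dynamical case.** Take $F=\mathbb C$ with all shifts equal to the identity. Then (d) forces each level to be a single cell, and every 2-form is closed. The table becomes the description of the charge-conserving Yang–Baxter operators in [MR]. Their "nations" are the blocks, their "counties" are the cells, and their two colours are the signs.
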